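# Kawamata's relative freeness theorem: a counterexample, a correction, and a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Kawamata's *On a relative version of Fujita's freeness conjecture* consists of a criterion for global generation and its consequences in dimension at most four. The criterion cannot be proved at full strength, because it is false: we give an explicit four-dimensional counterexample. We then correct its hypothesis, give a short proof of the corrected criterion, and prove all the stated consequences.

## 1. Statements

We work over $\mathbb C$. Let $f:Y\to X$ be a surjective morphism of smooth projective varieties, smooth outside a simple normal crossing (snc) divisor $B\subset X$. As in [K], the fibres need not be connected. Let $n=\dim X$, let $L$ be a nef and big line bundle on $X$, and let $x\in X$. Consider two properties.

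**(G)** For every $q\ge0$, the sheaf $R^qf_*\omega_Y\otimes L$ is generated at $x$ by global sections.

**(K)** For every effective $\mathbb Q$-divisor $D_0$ with $(X,D_0)$ klt, there is an effective $\mathbb Q$-divisor $D\equiv\lambda L$, $0<\lambda<1$, such that $(X,D_0+D)$ is log canonical (lc) at $x$ and has $\{x\}$ as an lc centre.

The main theorem [K, Theorem 1.7] makes two assertions.

**(I)** Condition (K) implies (G).

**(II)** Property (G) holds if $n\le3$, $L^n>n^n$, and $L^d\cdot Z\ge n^d$ for every $d$-dimensional subvariety $Z\ni x$. It also holds if $n=4$ and $L=mH$ with $H$ ample, where $m\ge5$, or $m=4$ and $H^4\ge2$.

### Previous work

The argument in [K] uses parabolic structures defined by the Hodge metric, a base change formula for them, and a parabolic vanishing theorem. It deduces (II) from (I) and [K97]. Dutta [D] proved variants over an open subset of the base. Wu [W] and Shentu–Zhao [SZ] obtained Fujita-type theorems for Hodge modules, using Deligne extensions and $L^2$ methods respectively. I know of no earlier counterexample to (I) or correction of it.

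### What is new

**Theorem A.** *Assertion (I) is false. There is a counterexample with $n=4$, $q=0$ and $f$ generically finite.*

The remedy is to treat finitely many boundaries at once.

**(K⁺)** For all klt pairs $(X,\Delta_1),\dots,(X,\Delta_r)$, with $r\ge1$ and each $\Delta_k$ an effective $\mathbb Q$-divisor with snc support, there is an effective $\mathbb Q$-divisor $D\equiv\lambda L$, $0<\lambda<1$, such that:

- none of the pairs $(X,\Delta_k+D)$ is klt at $x$;
- at least one of them is klt on a punctured neighbourhood of $x$.

**Theorem B.** *Condition (K⁺) implies (G).*

**Theorem C.** *Suppose $n\le4$, $L^n>n^n$, and $L^d\cdot Z\ge n^d$ for every $d$-dimensional subvariety $Z\ni x$. If $n=4$, suppose also $L^4\ge2\cdot4^4$. Then (K⁺) holds, and hence so does (G). In particular, assertion (II) is true in full.*

The proof of Theorem B (§4) takes about a page. It keeps Kawamata's passage to a cover with unipotent monodromy. It needs no parabolic structures and no estimates for the Hodge metric.

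Theorem C needs its own proof (§5), since (K) no longer suffices. Moreover, [K] quotes the case $n=m=4$ from [K97], whose arXiv version treats fourfolds only for $m\ge5$. No lemma of [K] is used below.

## 2. Two standard tools

Write $\mathfrak m$ for the ideal of $x$ and $\mathcal J$ for multiplier ideals. Pairs may carry formal products of powers of ideals.

**Summation.** Let $X$ be smooth and $\Delta\ge0$. Suppose $(X,\Delta,\mathfrak b^\beta(\mathfrak a_1+\dots+\mathfrak a_r)^c)$ is lc at $x$, with rational coefficients and exponents. Then $(X,\Delta,\mathfrak b^\beta\prod\mathfrak a_i^{c_i})$ is lc at $x$ for some real $c_i\ge0$ with $\sum c_i=c$.

This follows from the formula of Takagi and Jow–Miller [JM, Corollary 2]:
$$\mathcal J\big((\mathfrak a_1+\dots+\mathfrak a_r)^c\,\mathfrak c^\gamma\big)=\sum_{c_1+\dots+c_r=c}\mathcal J\big(\mathfrak a_1^{c_1}\cdots\mathfrak a_r^{c_r}\,\mathfrak c^\gamma\big).$$
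Indeed, absorb $\Delta$ and $\mathfrak b^\beta$ into $\mathfrak c^\gamma$ and multiply all exponents by $1-\varepsilon$. The left side is then trivial at $x$, so one summand is trivial at $x$. Let $\varepsilon\to0$ along a subsequence.

**General divisors.** Suppose a linear system has base ideal $\mathfrak a$ near $x$. A *general divisor for $\mathfrak a^c$* is $\frac cN(G_1+\dots+G_N)$, with $N>c$ and general members $G_i$. By Bertini's theorem on a log resolution, adding it to a given pair has the same effect near $x$ as adding $\mathfrak a^c$, as regards being klt, being lc, and the lc centres. Its order along any divisor over a neighbourhood of $x$ is at least that of $\mathfrak a^c$.

## 3. Proof of Theorem A

### 3.1. An affine map of order three

Define $g:\mathbb R^4\to\mathbb R^4$ by
$$g(t)=(1-t_1+t_2,\ \ 2-t_1,\ \ 4-4t_1+t_4,\ \ 2+4t_2-t_3-t_4).$$
Then
$$g^2(t)=(2-t_2,\ \ 1+t_1-t_2,\ \ 2+4t_1-t_3-t_4,\ \ 4-4t_2+t_3).$$
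Put $C=(0,1]^4$. These formulas show the following.

1. We have $g^3=\mathrm{id}$ and $g(\mathbb Z^4)=\mathbb Z^4$. The only fixed point is $o=(1,1,2,2)$.
2. The points $g(0)$ and $g^2(0)$, and all points of $gC$ and $g^2C$, have positive coordinates.
3. We have $g(1,\frac14,1,1)=(\frac14,1,1,1)$, so this point lies in $C\cap gC$.

Property 3 will make (G) fail. The next lemma will make (K) hold.

**Lemma 1.** *Let $Q\subset[0,1]^4$ be a rational polytope meeting $C$. There are a rational point $p\in Q\cap C$ and a linear form $w(t)=\sum w_it_i$ with positive integer coefficients such that*
$$w(p)=\max_Qw,\qquad w(gp)>w(p),\qquad w(g^2p)>w(p).$$

*Proof.* Let $p$ maximize $t_1t_2t_3t_4$ on $Q$, and put $w(t)=\sum t_i/p_i$. Differentiating along segments from $p$ gives $w\le w(p)=4$ on $Q$.

All coordinates of $gp$ are positive. The second is at least $1$, and the fourth is at least $4p_2$. Hence
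$$w(gp)>1/p_2+4p_2\ge4.$$
Likewise $w(g^2p)>1/p_1+4p_1\ge4$.

The smallest face of $Q$ containing $p$ is rational, and so is its normal cone. Move $p$ and $w$ slightly within these to make them rational, and clear the denominators of $w$. ∎

### 3.2. The varieties

Let
$$P=\{t\in\mathbb R^4:\ t,\ gt,\ g^2t\in\mathbb R^4_{\ge0}\}.$$
This convex set is $g$-invariant. By property 2, its interior contains $C$, and near $0$ it coincides with $\mathbb R_{\ge0}^4$.

We check that $P$ is a lattice polytope. The inequalities involving only $t_1,t_2$ define the hexagon with vertices
$$(0,0),\ (1,0),\ (2,1),\ (2,2),\ (1,2),\ (0,1).$$
This hexagon is the union of the unit square and its images under $g$ and $g^2$, acting on the first two coordinates. The part of $P$ over the unit square is given by
$$t_3,t_4\ge0,\qquad t_3+t_4\le2+4\min(t_1,t_2).$$
It is the convex hull of the four lattice triangles over the corners. Thus the convex set $P$ is a union of three lattice polytopes, so it is a lattice polytope.

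Let $(V,A)$ be the polarized toric variety of $P$. The monomials $z^u$ with $u\in kP\cap\mathbb Z^4$ form a basis of $H^0(V,A^k)$. The group $\Gamma=\langle g\rangle$ acts on $(V,A)$, with $z^u\mapsto z^{kg(u/k)}$ in degree $k$. Let $\pi:V\to W=V/\Gamma$ be the quotient.

A $g$-stable face of $P$ has a fixed barycentre, which must be the interior point $o$. So $\Gamma$ acts freely outside the open torus. On the torus, $A$ is trivialized by the invariant section $z^o$. Therefore $A=\pi^*L_W$ for an ample line bundle $L_W$ on $W$.

Let $v_0,v_1,v_2\in V$ correspond to the vertices $0,g(0),g^2(0)$. They are smooth points forming a free orbit. Let $x\in W$ be their image, so $\pi$ is étale over $x$. The toric chart at $v_0$ is $\mathbb A^4$, with coordinates $z_1,\dots,z_4$.

By property 2, no facet through $0$ contains $g(0)$ or $g^2(0)$. Hence the image of each divisor $\{z_i=0\}$ has just one branch at $x$. So the image of the toric boundary is snc at $x$.

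Let $[4]:V\to V$ be the finite toric map given by $z_i\mapsto z_i^4$, and put $h=\pi\circ[4]$. Then $h^*L_W=A^4$ and $h^{-1}(x)=\{v_0,v_1,v_2\}$. The map $h$ is étale over the image $W^\circ$ of the part of the torus on which $\Gamma$ acts freely.

Choose a projective resolution $X\to W$ that is an isomorphism over $W^\circ$ and near $x$, and such that $B=X\setminus W^\circ$ is an snc divisor. Let $L$ be the pullback of $L_W$. It is a nef and big line bundle.

Finally, let $Y$ be a projective resolution of the graph of $V\dashrightarrow X$, isomorphic over its smooth locus. The resulting morphism $f:Y\to X$ is étale outside $B$ and agrees with $h$ over a neighbourhood of $x$.

### 3.3. Property (G) fails

Put $\Omega=\bigwedge_i dz_i/z_i$. A global section of $f_*\omega_Y\otimes L$ gives a section of $\omega_V\otimes A^4$ on the smooth locus of $V$. Write it as $\sum_uc_uz^u\Omega$.

The fibre $(f_*\omega_Y\otimes L)\otimes\kappa(x)$ is the direct sum of three spaces, one for each $v_j$. At $v_0$, the sheaf $\omega_V\otimes A^4$ is generated by $z_1z_2z_3z_4\Omega$, and $\mathfrak m$ generates the ideal $(z_1^4,\dots,z_4^4)$. So the summand at $v_0$ has the basis $z^u\Omega$ with $u/4\in C$. By symmetry, the summand at $v_j$ has the basis $z^u\Omega$ with $u/4\in g^jC$.

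Evaluation at $x$ records the corresponding coefficients $c_u$. By property 3, the coefficient $c_{(1,4,4,4)}$ is recorded both at $v_0$ and at $v_1$. Thus two distinct coordinates on the fibre agree on every global section, and evaluation is not surjective.

### 3.4. Condition (K) holds

Let $(X,D_0)$ be any klt pair with $D_0\ge0$. Since $\pi$ is étale at $v_0$, we may test singularities at $x$ in the chart at $v_0$. We keep the names $D_0$ and $D$ for the pullbacks. Put
$$Q=\Big\{t\in\mathbb R^4_{\ge0}:\ D_0+\sum t_i\{z_i=0\}\text{ is lc at }v_0\Big\}.$$
A log resolution shows that $Q$ is a rational polytope. It lies in $[0,1]^4$ because $D_0\ge0$, and it meets $C$ because $D_0$ is klt. Take $p$ and $w$ from Lemma 1.

*The divisor $D$.* The point $p$ is interior to $P$. So for rational $\lambda<1$ close to $1$, the points $p^{(j)}=\lambda g^j(p/\lambda)$ satisfy
$$p^{(0)}=p,\qquad p^{(j)}\in\lambda P,\qquad w(p^{(j)})\ge w(p)\qquad(j=0,1,2).$$
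For sufficiently divisible $m$, the monomials $s_j=z^{mp^{(j)}}$ are sections of $A^{m\lambda}$, and $\Gamma$ permutes them.

Let $\sigma_1,\sigma_2,\sigma_3$ be their elementary symmetric functions. A general linear combination of $\sigma_1^6,\sigma_2^3,\sigma_3^2$ is invariant, so it defines a section of $L^{6m\lambda}$. Let $D$ be $\frac1{6m}$ times its divisor. Then $D\sim_{\mathbb Q}\lambda L$.

*The pair $(X,D_0+D)$ is lc at $x$.* Take a log resolution of $D_0$ and the ideal $(s_0,s_1,s_2)$, on which this ideal becomes $\mathcal O(-F)$. The elementary symmetric functions have no common zero on $\mathbb P^2$. So the system spanned by $\sigma_1^6,\sigma_2^3,\sigma_3^2$ pulls back to $6F$ plus a free system.

Now $F/m$ is at most the pullback of $\frac1m\operatorname{div}s_0=\sum p_i\{z_i=0\}$, and $p\in Q$. Bertini's theorem therefore shows that $D_0+D$ is lc at $v_0$.

*The point $x$ is an lc centre.* Let $N=w_1w_2w_3w_4$ and $\mathfrak b=(z_1^{N/w_1},\dots,z_4^{N/w_4})$. Let $\gamma$ be the lc threshold of $\mathfrak b$ with respect to $D_0$ at $v_0$. By summation, some $t\in Q$ has $w(t)=N\gamma$. Hence $N\gamma\le w(p)$.

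Let $E$ be a divisor computing $\gamma$. Its centre is $v_0$, because $\mathfrak b$ vanishes only there. Put $\alpha=\operatorname{ord}_E(\mathfrak b)/N$, so that $\operatorname{ord}_Ez_i\ge\alpha w_i$. The log discrepancy of $E$ with respect to $D_0$ is $\alpha N\gamma$, whereas
$$\operatorname{ord}_ED\ \ge\ \tfrac1m\min_j\operatorname{ord}_Es_j\ \ge\ \alpha\min_jw(p^{(j)})\ \ge\ \alpha N\gamma.$$
So $E$ is an lc place of $D_0+D$. This proves (K), and with it Theorem A. ∎

The example does not contradict the numerical conjectures of [K], since the image of the $z_1$-axis has $L$-degree $1$.

## 4. Proof of Theorem B

We use three classical results.

- **Covers** [K81, Theorem 17 and Corollary 18]. A $\mathbb Q$-divisor with snc support becomes integral, and quasi-unipotent local monodromies along an snc divisor become unipotent, on a suitable finite cover by a smooth projective variety. The cover is étale outside a larger snc divisor, whose preimage is snc. Local monodromies of geometric origin are quasi-unipotent.
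- **Canonical extension** [Ko86, Theorem 2.6]. Let $d=\dim Y-n$. If $R^{d+q}f_*\mathbb C|_{X\setminus B}$ has unipotent local monodromies, then $R^qf_*\omega_{Y/X}$ is the Hodge subbundle $F^d$ of its canonical extension.
- **Kollár vanishing** [Ko95, Corollary 10.15]. If $h:S\to T$ is a surjective morphism of smooth projective varieties and $M$ is a nef and big line bundle on $T$, then $H^i(T,R^qh_*\omega_S\otimes M)=0$ for $i>0$.

**Step 1: pass to a cover.** Enlarge $B$ and take a cover $\pi:X'\to X$, étale outside $B$, that makes the local monodromies unipotent. For $T\to X$ generically finite and surjective, let $f_T:Y_T\to T$ be a resolution of the dominant components of $Y\times_XT$, unchanged over $X\setminus B$.

The sheaf $\mathcal E=R^qf_{X'*}\omega_{Y_{X'}/X'}$ is locally free. Let $\rho:T\to X'$ be generically finite and surjective, with $T$ smooth projective and the preimage of $B$ snc. Then
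$$R^qf_{T*}\omega_{Y_T}=\rho^*\mathcal E\otimes\omega_T.\tag{1}$$
Indeed, the canonical extension is characterized by having a logarithmic connection with nilpotent residues, and pullback preserves this property.

Put $\mathcal G=\mathcal E\otimes\omega_{X'}\otimes\pi^*L$ and $\mathcal M=\pi_*\mathcal G$. By the trace map and Grauert–Riemenschneider vanishing for $Y_{X'}\to Y$, the sheaf $R^qf_*\omega_Y\otimes L$ is a direct summand of $\mathcal M$. It suffices to show that $\mathcal M$ is generated at $x$.

For effective $D\equiv\lambda L$ with $\lambda<1$, put $D'=\pi^*D$ and
$$\mathcal M_D=\pi_*\big(\mathcal G\otimes\mathcal J(D')\big)\subset\mathcal M.$$

**Step 2: $H^1(X,\mathcal M_D)=0$.** Let $\mu:X''\to X'$ be a log resolution of $\pi^*B+D'$. Take a cover $\nu:T\to X''$ that makes $\mu^*D'$ integral and keeps the preimage of $B$ snc. Put $\rho=\mu\nu$.

The line bundle $\rho^*(\pi^*L-D')$ is nef and big. By (1), Kollár vanishing, and the injectivity of the Leray edge map on $H^1$,
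$$H^1\big(X',\ \mathcal E\otimes\pi^*L\otimes\rho_*\omega_T(-\rho^*D')\big)=0.$$
The trace splits $\mathcal O(\lfloor\mu^*D'\rfloor)$ off $\nu_*\mathcal O_T(\rho^*D')$. By duality, $\omega_{X''}(-\lfloor\mu^*D'\rfloor)$ is a summand of $\nu_*\omega_T(-\rho^*D')$. Hence $\omega_{X'}\otimes\mathcal J(D')$ is a summand of $\rho_*\omega_T(-\rho^*D')$. Since $\pi$ is finite, the claim follows.

**Step 3: a local basis.** Over a small polydisc around $x$, the cover $\pi$ is a disjoint union of maps $z_i=y_i^{m_i}$. Choose a frame of $\mathcal G$ on each component, and multiply its members by the monomials $y^a$ with $0\le a_i<m_i$. This gives a local basis $(e_k)$ of $\mathcal M$.

The ideal $\mathcal J(D')$ is invariant under the local deck group. So $\sum_ay^ah_a(z)$ belongs to it if and only if every term does. Changing variables in the integral defining $\mathcal J$ gives
$$y^ah_a(z)\in\mathcal J(D')\iff h_a\in\mathcal J\Big(D+\sum_i\big(1-\tfrac{a_i+1}{m_i}\big)\{z_i=0\}\Big).$$
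Thus there are $\mathbb Q$-divisors $\Delta_k$ supported on $B$, with coefficients in $[0,1)$ and independent of $D$, such that
$$(\mathcal M_D)_x=\bigoplus_k\mathcal J(\Delta_k+D)_x\,e_k.\tag{2}$$

**Step 4: conclusion.** Let $\varphi$ be a nonzero linear form on $\mathcal M\otimes\kappa(x)$. Apply (K⁺) to the $\Delta_k$ with $\varphi(e_k)\ne0$. For these $k$ we get $\mathcal J(\Delta_k+D)\subset\mathfrak m$. So $\varphi$ vanishes on $(\mathcal M_D)_x$, by (2).

For one of these indices $j$, the ideal $\mathcal J(\Delta_j+D)_x$ is $\mathfrak m$-primary. The class of $e_j$ in $\mathcal M/\mathcal M_D$ is therefore supported at $x$, and it extends by zero to a global section. By Step 2, this lifts to some $s\in H^0(X,\mathcal M)$. Then $\varphi(s)=\varphi(e_j)\ne0$.

So no nonzero linear form kills all global sections, and $\mathcal M$ is generated at $x$. ∎

**Where the original argument fails.** In [K, §5] a separate divisor $D_j$ is chosen for each basis vector. In our notation, vanishing then produces a section congruent to $e_j$ modulo $\mathcal M_{D_j}$. By (2), its $e_k$-coordinate is uncontrolled whenever $(X,\Delta_k+D_j)$ is klt at $x$. One obtains a matrix with ones on the diagonal, and the last sentence of [K, §5] treats it as the identity. In §3 two coordinates agree on all sections, so this matrix is singular.

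## 5. Proof of Theorem C

We run the induction of Helmke [He] and Kawamata [K97] for all the $\Delta_k$ at once. Put $H=L/n$. Then $H^d\cdot Z\ge1$ for all $Z\ni x$, and $H^n>1$, with $H^4\ge2$ if $n=4$. We say that a divisor $D\sim_{\mathbb Q}cH$ has *cost* $c$. We must achieve (K⁺) at cost less than $n$.

### 5.1. Known facts

By Nakamaye's theorem [La, Theorem 10.3.5], $x$ lies outside the augmented base locus of $H$. So for any ideal sheaf $I$, the sheaf $I(mH)$ is generated at $x$ for large divisible $m$. Also, the restricted volume of $H$ on a subvariety $Z\ni x$ equals $H^d\cdot Z$ [ELMNP, Corollary 2.17].

Call an effective $G\sim_{\mathbb Q}H$ *of order $\tau$ on $Z$* if $G$ does not contain $Z$ and some multiple $mG$ has its local equation in $\mathfrak m^{m\tau}+I_Z$. By counting dimensions, such a $G$ exists for every rational $\tau$ with
$$0<\tau<(H^d\cdot Z/\operatorname{mult}_xZ)^{1/d}.\tag{3}$$

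The *centre* of a pair that is lc at $x$ will mean its minimal lc centre through $x$, or $X$ if the pair is klt at $x$. Its *deficit* $b$ is the lc threshold of $\mathfrak m$. The deficit is zero exactly when the centre is $\{x\}$.

If the centre has dimension $0<d<n$ and multiplicity $e$ at $x$, then
$$b\le d,\qquad e\le\binom{n-\lceil b\rceil}{n-d},\qquad b\le\frac2e\ \text{ if }d=2.\tag{4}$$
The first two bounds are Helmke's; see [He, Theorem 4.3]. The third follows from Han's inequality $2\bar e_1\le(d-b)e$ [Ha, Theorem 1.6], where $\bar e_1$ is the first normal Hilbert coefficient of the centre at $x$. Indeed, the centre is Cohen–Macaulay at $x$, so Northcott's inequality gives $\bar e_1\ge e-1$.

In particular, curve centres are smooth at $x$, surface centres have $e\le n-1$, and divisorial centres have $b\le n-e$.

### 5.2. Cutting down for several boundaries

Suppose that for each positive-dimensional $Z\ni x$ we have chosen $G_Z$ of order $\tau_Z$ on $Z$. Call an index $k$ *live* if $(X,\Delta_k+D)$ is lc at $x$. Start with $D=0$. At each stage, let $Z$ be a centre of largest dimension among the live indices. If $Z\ne\{x\}$, enlarge $D$ in two steps.

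(a) If other centres occur, none of them contains $Z$. Add a tiny multiple of a divisor in some $|mH|$ that contains all of them but not $Z$. The indices with centre $Z$ stay live with centre $Z$. The others cease to be live.

(b) For large divisible $m$, let $s$ define $mG_Z$. The system $\mathbb Cs+H^0(I_Z(mH))$ has base ideal $\mathfrak a=(s)+I_Z$ near $x$. Let $c$ be the **largest** lc threshold of $\mathfrak a^{1/m}$ at $x$ among the live pairs. Add a general divisor for $\mathfrak a^{c/m}$. It has cost $c$ and restricts to $cG_Z|_Z$.

Exactly the indices attaining $c$ remain live, and their new centres are properly contained in $Z$. Let $b$ and $b'$ be the deficits of such an index before and after (b). We claim that
$$\tau_Zc\le b-b'.$$
For $Z=X$ this is immediate. Otherwise, since $\mathfrak a\subset\mathfrak m^{m\tau_Z}+I_Z$, the old pair stays lc after adding $\mathfrak m^{b'}(\mathfrak m^{m\tau_Z}+I_Z)^{c/m}$. Apply summation. The exponent of $I_Z$ must be zero, because $Z$ is an lc centre. This proves the claim.

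After at most $n$ stages, all live indices have centre $\{x\}$. Replace $D$ by $(1-\eta)D$ with $\eta>0$ small. The other pairs remain non-lc at $x$. The live pairs become klt at $x$, and their largest deficit $\gamma$ tends to $0$ with $\eta$. Add a general divisor for $\mathfrak m^\gamma$. Both singularity conditions of (K⁺) now hold.

Fix an index $j$ that was live after the last stage. Its successive centres are $X=Z_0\supsetneq Z_1\supsetneq\dots\supsetneq\{x\}$. Its deficits $b_i$ and the costs $c_i$ of the steps (b) satisfy
$$b_0\le n,\qquad\tau_{Z_i}c_i\le b_i-b_{i+1}.\tag{5}$$
The steps (a) and the final perturbation cost arbitrarily little. It remains to choose the $G_Z$ so that $\Lambda=\sum c_i$ is bounded by a constant less than $n$.

### 5.3. Avoiding singular divisors

The following is a variant of an argument of Fujita and Helmke; see [K97, Theorem 2.2]. Put $\theta_3=1.27$ and $\theta_4=1.5$.

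**Lemma 2.** *Let $Z$ be smooth at $x$ and of dimension $d\in\{3,4\}$. Let $\tau>0$ be rational with $\tau^d<H^d\cdot Z$. Then one of the following holds.*

*(i) Some $G$ has order $\theta_d\tau$ on $Z$.*

*(ii) Some $G$ has order $\tau$ on $Z$, and every prime divisor of $Z$ that is singular at $x$ has coefficient at most $\tau/4$ in $G|_Z$.*

*Proof.* Rescale $H$ so that $\tau=1$, and assume (i) fails.

It suffices to treat one singular prime divisor $S$ at a time. Indeed, fix one $G$ of order $1$, and choose a suitable $G_S$ for each singular component $S$ of $G|_Z$. Take $1/m$ times a general member of the system spanned by $mG$ and the $mG_S$, with $m$ large and divisible. By Bertini's theorem it satisfies (ii).

Suppose then that every $G$ of order $1$ has $\operatorname{ord}_SG|_Z>1/4$. For all effective $G\sim_{\mathbb Q}H$ not containing $Z$, consider the points
$$(t,y)=\big(\operatorname{mult}_xG|_Z,\ \operatorname{mult}_xG|_Z-2\operatorname{ord}_SG|_Z\big).$$
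They satisfy $0\le y\le t<\theta_d$, and $y<t-\frac12$ when $t\ge1$. Their closure is convex, and contains $(0,0)$ and points with $t>1$. So they lie on or below a line $\ell(t)=\frac12+k(t-1)$ with $k\le\frac12$.

Filter the restrictions to $Z$ of sections of $mH$ by multiplicity at $x$. The initial forms of degree $mt$ are all divisible by one power of the initial form of $S$, of degree at least $m(t-\ell(t))$. Counting the possible quotients gives
$$1<H^d\cdot Z\le I:=d\int_0^{\theta_d}\max\big(0,\min(t,\ell(t))\big)^{d-1}dt.$$

Define $a\in[0,1)$ by $\ell(a)=a$, so that $k=(\frac12-a)/(1-a)$. Put $a_3=0.62$ and $a_4=0.55$.

If $a\ge a_d$, then
$$I\le a^d+\frac{a^d}{|k|}=\frac{a^d}{2a-1}\le1,$$
because the convex function $a^d-2a+1$ is nonpositive at $a_d$ and at $1$.

If $a<a_d$, then $\min(t,\ell(t))\le\min(t,\max(a_d,t/2))$. Hence
$$I\le(d-1)a_d^d+\theta_d^d/2^{d-1}<0.99.$$
Both cases contradict $I>1$. ∎

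### 5.4. The cost

Fix a rational $\tau>1$ with $\tau^n<H^n$, taking $\tau=1.18$ if $n=4$. Choose the divisors as follows.

- For $Z=X$, use Lemma 2 if $n\ge3$. This gives $\tau_X=\theta_n\tau$ in case (i) and $\tau_X=\tau$ in case (ii). If $n\le2$, use (3) with $\tau_X=\tau$.
- If $n=4$ and $Z$ is a threefold smooth at $x$, use Lemma 2 with parameter just below $1$. This gives $\tau_Z$ just below $1.27$ in case (i), and just below $1$ in case (ii).
- For all other $Z$, use (3) with $\tau_Z$ just below $(\operatorname{mult}_xZ)^{-1/d}$.

Here "just below" means within a factor $1-\delta$. We compute with the limiting values, which amounts to replacing each $c_i$ by $(1-\delta)c_i$. We shall obtain finitely many bounds, all less than $n$ and independent of $\delta$, so a small $\delta$ suffices.

**All centres smooth at $x$.** By (5) and $b_1\le n-1$,
$$\Lambda\le(n-b_1)/\tau+b_1\le n-1+1/\tau<n.$$
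This settles $n\le2$. From now on, assume that some centre is singular at $x$.

If $Z_1$ is a divisor singular at $x$, then $X$ is in case (i). Indeed, $Z_1$ is not a component of $\Delta_j$, so its coefficient in $G_X$ is $1/c_0$. By (5) and $b_1>0$, this exceeds $\tau/n\ge\tau/4$.

**The case $n=3$.** The singular centre is the surface $Z_1$. It has multiplicity $2$, and $b_1\le1$. Since $X$ is in case (i),
$$\Lambda\le(3-b_1)/1.27+\sqrt2\,b_1\le2/1.27+\sqrt2<2.99.$$

**The case $n=4$.** Let $\beta$ and $e'$ be the deficit and multiplicity at the first centre of dimension at most $2$. The cost from that centre onwards is at most $\beta\sqrt{e'}$. By (4), $e'\le3$ and $\beta\le2/e'$. Checking $e'=1,2,3$ gives
$$\beta\sqrt{e'}\le\beta/1.18+0.59,\qquad\beta\sqrt{e'}\le2^{1/3}\beta+0.32.\tag{6}$$
There are three possibilities.

*No threefold centre occurs, or $Z_1$ is a threefold smooth at $x$ in case (i).* All stages in dimension at least $3$ have $\tau_{Z_i}\ge1.18$. By (5) and (6),
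$$\Lambda\le4/1.18+0.59<3.98.$$

*$Z_1$ is a threefold of multiplicity $e\in\{2,3\}$.* Then $\tau_X=1.77$ and $b_1\le4-e$. By (5) and (6),
$$\Lambda\le\frac{4-b_1}{1.77}+e^{1/3}b_1+0.32\le\frac e{1.77}+e^{1/3}(4-e)+0.32<3.98.$$

*$Z_1$ is a threefold smooth at $x$ in case (ii).* Then $Z_2$ is a surface singular at $x$. Let $D$ be the divisor after two stages, and put $\Theta=(\Delta_j+D-Z_1)|_{Z_1}$ near $x$.

Adjunction gives $0<\beta\le3-\operatorname{mult}_x\Theta$. Inversion of adjunction at the generic point of $Z_2$ shows that $Z_2$ has coefficient $1$ in $\Theta$. Hence $e'=2$.

Also $\Theta\ge c_1G_{Z_1}|_{Z_1}$. The latter divisor has multiplicity at least $c_1$ at $x$, and coefficient at most $c_1/4$ along $Z_2$. Therefore
$$\operatorname{mult}_x\Theta\ge c_1+2(1-c_1/4),\qquad\text{so}\qquad\beta+c_1/2\le1.$$
By (5),
$$\Lambda\le(4-c_1-\beta)/1.18+c_1+\sqrt2\,\beta.$$
The right side is affine in $(c_1,\beta)$. It is less than $3.96$ at the three vertices $(0,0)$, $(2,0)$, $(0,1)$ of the allowed triangle.

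This proves (K⁺) in all cases, and Theorem B gives (G).

Finally, let $n=4$ and let $L$ be as in (II). Then $L^d\cdot Z\ge4^d$ for every $Z$, and $L^4\ge\min(5^4,2\cdot4^4)=2\cdot4^4$. So assertion (II) follows. ∎
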